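\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Reg}{\mathtt{Reg}}
\newcommand{\err}{\mathtt{err}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\begin{document}

\title[Exact regret of optimism in reinforcement learning]{Optimism in episodic reinforcement learning:\\ Exact regret and valid inference}
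\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Planning with a count-based bonus is the standard way to explore an unknown Markov decision process. Its regret on a given problem has been known only through upper bounds, stated with several competing notions of gap, and through lower bounds on special examples.

We determine this regret for optimistic value iteration with Hoeffding-type bonuses. On every finite-horizon tabular problem, the regret divided by $\log T$ converges to an explicit constant. The constant is a weighted sum of inverse gaps, where the gaps are measured against the best \emph{supersolution} of the Bellman equation in place of the optimal value function. The optimistic values converge to this supersolution.

More generally, every visit count is asymptotically deterministic, uniformly over the rewards and with no condition on ties or gaps. Consequently, ordinary Wald intervals for policy values are valid on the data that the algorithm collects.

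The proofs compare the algorithm with a noiseless continuous-time flow, as Han, Khamaru and Zhang did for bandits. Their comparison uses monotonicity properties that fail here. We replace it by a contraction for the fourth roots of the counts, which we localize to rarely visited pairs.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview and the motivating questions}

A learner plays $T$ episodes of an unknown Markov decision process (MDP) with horizon $H$. The finite state space $\cS$ is divided into layers $\cS_1=\{s_1\},\ldots,\cS_H$, and $\cE$ is the finite set of state-action pairs. Playing $e=(s,a)$ in layer $h$ produces a reward $R\in[0,1]$ with mean $r_e$ and, if $h<H$, a next state $S'\in\cS_{h+1}$ with law $P_e$. We put $P_e=0$ in the last layer, and discard the states that no policy reaches. Write $V^\pi$ for the value function of a policy $\pi$ and $V_\ast$ for the optimal one. If the learner uses $\pi_t$ in episode $t$, its regret is
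\begin{align*}
\Reg(T)\equiv\sum_{t\in[T]}\big(V_\ast(s_1)-V^{\pi_t}(s_1)\big).
\end{align*}

The basic optimistic algorithm adds to each estimated reward a bonus proportional to $n_{e;t}^{-1/2}$, where $n_{e;t}$ counts the visits to $e$ in the first $t$ episodes. It then plans in the estimated model. This is the rule behind MBIE-EB \cite{SL08}, the Hoeffding version of UCBVI \cite{AOM17}, and count-based exploration in deep reinforcement learning \cite{Bel16}. We ask:
\begin{enumerate}
\item[(Q1)] What is the regret of this algorithm on a given MDP, including the leading constant?
\item[(Q2)] Do the usual confidence intervals for policy values hold on its data?
\end{enumerate}
For bandits ($H=1$), Han, Khamaru and Zhang \cite{HKZ24} answered both questions by showing that the counts are nearly deterministic. We answer them for every $H$.

\subsection{Precise regret}

Let $\Delta_{(s,a)}\equiv V_\ast(s)-r_{(s,a)}-P_{(s,a)}V_\ast$ be the value gap. Earlier instance-dependent results are of two kinds.
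\begin{enumerate}
\item[(R1)] \emph{Upper bounds.} Simchowitz and Jamieson \cite{SJ19} proved logarithmic regret for optimistic algorithms. Their bound charges $1/\Delta_e$ to each pair with a positive gap, and the inverse of the smallest positive gap to each remaining pair. Dann, Marinov, Mohri and Zimmert \cite{DMMZ21} improved it using `return gaps'. See \cite{XMD21,CZZFD25} for further refinements. All of these bounds involve unspecified constants and powers of $H$.
\item[(R2)] \emph{Lower bounds.} The lower bounds for optimistic algorithms in \cite{SJ19,DMMZ21} concern particular families of MDPs. Information-theoretic bounds apply to all consistent algorithms \cite{DMMZ21,TPL21}, but optimism need not attain them \cite{DMMZ21}. Recent work pursues them by posterior sampling \cite{BKRMB26}.
\end{enumerate}
These results leave open which quantity governs the regret of optimism on a general MDP.

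We identify that quantity. For $v:\cS\to\R$, put $\Delta^v_{(s,a)}\equiv v(s)-r_{(s,a)}-P_{(s,a)}v$. Let $\cE_+$ consist of the pairs that no optimal policy visits. For the bonus $c\,\sigma_e\sqrt{\log(1+t)/n_{e;t-1}}$, Theorem \ref{thm:constant} gives
\begin{align}\label{eq:intro}
\lim_{T\to\infty}\frac{\Reg(T)}{\log T}=c^2\min\bigg\{\sum_{e\in\cE_+}\frac{\sigma_e^2}{\Delta_e^v}:\ v(s_1)=V_\ast(s_1),\ \Delta^v\geq0\bigg\}.
\end{align}
The limit holds almost surely for every $c>0$, and in expectation when the bonus is large enough. The choice $v=V_\ast$ yields the value gaps, but it makes the sum infinite whenever some state is missed by all optimal policies. Minimizing over $v$ spreads the cost of a mistake over the pairs that the mistake lets the learner explore.

Formula \eqref{eq:intro} describes a fixed MDP. Theorem \ref{thm:uniform} also covers gaps that shrink with $T$. For a given transition kernel, it shows that
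\begin{align}\label{eq:intro_ratio}
\max_{e\in\cE}\,\big|n_{e;T}/n^\ast_{e;T}-1\big|\to0\quad\text{in probability, uniformly over the rewards,}
\end{align}
where the $n^\ast_{e;T}$ are deterministic.

\subsection{Adaptive inference}

Property \eqref{eq:intro_ratio} is a stability condition in the sense of Lai and Wei \cite{LW82}. Conditions of this type are known for UCB in bandits \cite{KZ21,KZ24,HKZ24} and for LinUCB \cite{FTW25}. Noiseless approximations have also been used to compute the bias of bandit sample means \cite{WCL26}. For episodic data, \cite{SZ23} obtains normal limits by reweighting the observations.

To our knowledge, stability has not been proved for an optimistic algorithm in MDPs. We use it in Theorem \ref{thm:clt} to show that the plug-in estimate of a policy value is asymptotically normal with its usual standard error. Neither reweighting nor forced exploration is needed.

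\subsection{Organization}

Section \ref{sec:principle} explains the method. Sections \ref{sec:regret} and \ref{sec:inference} contain the results on regret and on inference. The proofs are in Sections \ref{sec:prelim}--\ref{sec:proof_inference} and the Appendix.

\subsection{Notation}

We write $[m:n]\equiv\{m,\ldots,n\}$, $[n]\equiv[1:n]$ and $\ell(x)\equiv\sqrt{\log\log(x+16)}\geq1$. The constant $C$ may change between lines. Unless stated otherwise, it depends only on the kernel $P$ and the bonus weights $\sigma$.

The occupancy $w^\pi_e$ is the probability that $\pi$ plays $e$ during an episode. Put $(Dv)_{(s,a)}\equiv v(s)-P_{(s,a)}v$. The occupancies form the polytope
\begin{align*}
\cW\equiv\{w\in\R^{\cE}_{\geq0}:D^\top w=\mathbf 1_{s_1}\},
\end{align*}
which is the convex hull of the occupancies of deterministic policies \cite{Put94}. We have $V^\pi(s_1)=\ip{r}{w^\pi}$, and
\begin{align}\label{eq:duality}
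\ip{\Delta^v}{w}=v(s_1)-\ip{r}{w}\quad\text{for all }v\text{ and all }w\in\cW.
\end{align}
Finally, $\rho\equiv\min_s\max_\pi\sum_aw^\pi_{(s,a)}>0$ is the best probability of reaching the hardest state.

\section{Principles of the approach to (\ref{eq:intro})--(\ref{eq:intro_ratio})}\label{sec:principle}

This section motivates the proofs and is not used in them.

\subsection{The general setting}

Following \cite{HKZ24}, remove the noise and let time run continuously. With the bonus $\gamma(t)\sigma_e/\sqrt{x_e}$, the vector of counts then solves
\begin{align}\label{eq:flow}
x'(t)\in\operatorname*{arg\,max}_{w\in\cW}\ \big\langle r+\gamma(t)\sigma/\sqrt{x(t)},\,w\big\rangle.
\end{align}
When $H=1$, all indices stay at one common level, and this gives the fixed point equation of \cite{HKZ24}. The natural analogue for an MDP has one level $v(s)$ for each state:
\begin{align}\label{eq:static}
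\gamma(t)\sigma_e/\sqrt{x_e}=\Delta^v_e\quad(e\in\cE),\qquad x\in t\cW.
\end{align}
These are the optimality conditions for maximizing $\ip{r}{x}+2\gamma(t)\sum_e\sigma_e\sqrt{x_e}$ over $t\cW$, and \eqref{eq:flow} is a Frank--Wolfe iteration for this objective. Links between exploration and Frank--Wolfe methods appear in \cite{BP17,HKSV19}. A square-root regularizer on occupancies is used in \cite{JL20}.

\subsection{High-level ideas}

The bandit argument traps each count between two values of the common level. It relies on every count being a monotone function of that level. In an MDP, the solution of \eqref{eq:static} need not even increase with $t$.

For an example, take $H=2$ and $\gamma=\sigma=1$, with two single-action states $s,u$ in the second layer. At $s_1$, action $2$ is optimal and leads to $s$. Action $3$ leads to $u$. Action $1$ leads to $u$ with probability $p=1/9$, and otherwise to $s$. Put $\beta=t^{-1/2}$. Up to $O(\beta^3)$, the bonuses in \eqref{eq:static} satisfy
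\begin{align*}
b_1+pb_u=\Delta_1+(1+p)\beta,\quad b_3+b_u=\Delta_3+2\beta,\quad b_u^{-2}=pb_1^{-2}+b_3^{-2}.
\end{align*}
As $\Delta_1/\Delta_3\to0$, the derivative of $b_3$ at $\beta=0$ tends to $2-(1+p)/(p+\sqrt p)=-1/2$. The count $b_3^{-2}$ therefore eventually decreases in $t$, which no algorithm can imitate.

We thus compare the algorithm with the flow \eqref{eq:flow} itself. There are two steps.
\begin{enumerate}
\item For two solutions $x,y$, the quantity $\sum_e\sigma_e(x_e^{1/4}-y_e^{1/4})^2$ is non-increasing. To see this we test each solution against the other, as in uniqueness proofs for rate-independent systems \cite{MT04}. The remainder has a favorable sign because counts only increase.
\item Noise at pairs with $T$ visits swamps this quantity at pairs with $\log T$ visits. We therefore remove the heavily visited pairs one at a time, using the elementary vectors of Rockafellar \cite{Roc69}.
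\end{enumerate}

\section{Precise regret}\label{sec:regret}

\subsection{The algorithm}

Fix weights $\sigma\in(0,\infty)^{\cE}$, exploration rates $\gamma_t$, and a truncation level $B\in(0,\infty]$. Before episode $t$, let $\hat r_e$ and $\hat P_e$ be the empirical mean reward and transition law of $e$. Both are zero if $e$ has not been visited. \emph{Optimistic value iteration} computes, from the last layer backwards,
\begin{align}\label{eq:alg}
\begin{split}
b_t(e)&\equiv\sigma_e\gamma_t\,(n_{e;t-1}\vee1)^{-1/2},\\
Q_t(e)&\equiv\min\big\{B,\ \hat r_e+b_t(e)+\hat P_eU_t\big\},\qquad U_t(s)\equiv\max_aQ_t(s,a).
\end{split}
\end{align}
It then plays a deterministic policy $\pi_t$ that is greedy for $Q_t$. Ties may be broken by any non-anticipating rule.

\begin{assumption}\label{ass:rate}
The rates are deterministic, and $0<\gamma_j\leq\gamma_t\leq2\gamma_j$ whenever $j\leq t\leq2j$.
\end{assumption}

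This allows both the anytime rate $\gamma_t=c\sqrt{\log(1+t)}$ and a constant rate tuned to $T$.

\subsection{The noiseless counts and related quantities}

\begin{definition}\label{def:noiseless}
Put $n^\ast_{e;0}\equiv0$ and $n^\ast_{e;t}\equiv n^\ast_{e;t-1}+w_e^{\pi_t^\ast}$. Here $\pi_t^\ast$ is greedy for \eqref{eq:alg} computed with $B=\infty$ and with $(r,P,n^\ast)$ in place of $(\hat r,\hat P,n)$. Ties are broken by any fixed rule. The theoretical regret is $\Reg^\ast(T)\equiv\sum_e\Delta_en^\ast_{e;T}$.
\end{definition}

The approximation error is expressed through $\psi_t\equiv t\wedge\gamma_t^2$, $\epsilon_t\equiv\ell(t)(\gamma_t^{-1}+t^{-1/4})$ and
\begin{align*}
\err(T)\equiv\min_{t_1\in[T]}\Big\{\max_{t\in[t_1:T]}\epsilon_t+\sqrt{t_1/\psi_T}\Big\}.
\end{align*}
The choice $t_1=\lceil\psi_T^{1/2}\rceil$ shows that $\err(T)\to0$ for the anytime rate with any $c>0$. The same holds for a constant rate $\gamma\gg\sqrt{\log\log T}$.

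For a fixed MDP we need three more objects. Let $\cE_0\equiv\cE\setminus\cE_+$ be the set of pairs visited by some optimal policy, and let $\cS_0$ be the set of their states. Define
\begin{align*}
\cW_0&\equiv\{w\in\cW:\ip{r}{w}=V_\ast(s_1)\},\\
\cV&\equiv\{v:\ v(s_1)=V_\ast(s_1),\ \Delta^v\geq0\},\qquad
\fc\equiv\min_{v\in\cV}\sum_{e\in\cE_+}\frac{\sigma_e^2}{\Delta_e^v}.
\end{align*}

\begin{proposition}\label{prop:static}
The following hold.
\begin{enumerate}
\item The constant $\fc$ is finite, and its minimizer $v^\circ$ is unique. The vector $\Delta^\circ\equiv\Delta^{v^\circ}$ vanishes on $\cE_0$ and is positive on $\cE_+$.
\item The function $\sum_e\sigma_e\sqrt{w_e}$ has a unique maximizer $w^\circ$ over $\cW_0$. It is positive on $\cE_0$ and vanishes on $\cE_+$.
\item If $\cE_+\neq\emptyset$, then
\begin{align}\label{eq:dual}
\fc=\max_{w\in\cW\setminus\cW_0}\frac{\big(\sum_{e\in\cE_+}\sigma_e\sqrt{w_e}\big)^2}{V_\ast(s_1)-\ip{r}{w}}.
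\end{align}
\end{enumerate}
\end{proposition}

Thus $\fc$ is the value of a convex program with at most $|\cS|$ variables. Every $v\in\cV$ bounds it from above, and every suboptimal policy bounds it from below.

\subsection{Characterization of the visit counts and the regret}

\begin{theorem}\label{thm:uniform}
Let Assumption \ref{ass:rate} hold, let $B=\infty$, and put $\theta\equiv2^{-|\cE|-1}$. There is $C=C(P,\sigma)$ with the following property. For all reward distributions on $[0,1]$ and all $\kappa\geq1$ with $\kappa\,\err(T)\leq1/C$, we have $\min_en^\ast_{e;T}\geq\psi_T/C$. Moreover, with probability at least $1-Ce^{-\kappa/C}$,
\begin{align*}
\max_{e\in\cE}\bigg|\frac{n_{e;T}}{n^\ast_{e;T}}-1\bigg|&\leq C\big(\kappa\,\err(T)\big)^\theta,\\
\big|\Reg(T)-\Reg^\ast(T)\big|&\leq C\big(\kappa\,\err(T)\big)^\theta\,\Reg^\ast(T).
\end{align*}
\end{theorem}

The gaps play no role in $C$. The theorem therefore covers ties, gaps of order $\sqrt{\log T/T}$, and problems with gaps of many different orders.

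\subsection{The exact constant}

\begin{theorem}\label{thm:constant}
Fix an MDP. Let $\gamma_t=c\sqrt{\log(1+t)}$ with $c>0$, and suppose that $\rho B>V_\ast(s_1)$, where $B=\infty$ is allowed.
\begin{enumerate}
\item Almost surely,
\begin{align*}
\frac{n_{e;T}}{T}\to w_e^\circ\quad(e\in\cE_0),\qquad
\frac{n_{e;T}}{\log T}\to\frac{c^2\sigma_e^2}{(\Delta_e^\circ)^2}\quad(e\in\cE_+).
\end{align*}
\item Almost surely, $\Reg(T)/\log T\to c^2\fc$, and $Q_t(s,a)\to v^\circ(s)$ for every pair $(s,a)$.
\item Suppose also that $c>1$, $B\geq H$, and $\sigma_e\geq H-h+1$ for every $e$ in layer $h$. Then $\E\,\Reg(T)/\log T\to c^2\fc$.
\end{enumerate}
\end{theorem}

At a state $s\notin\cS_0$ we have $v^\circ(s)>V_\ast(s)$, so the optimism there never disappears. By (1), every action at such a state keeps a positive share of the visits, however poor it is. When several policies are optimal, the algorithm mixes them according to $w^\circ$.

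\begin{remark}\label{rmk:scope}
We comment on the scope of these results.
\begin{enumerate}
\item The usual truncation $B=H$ is covered by Theorem \ref{thm:constant} when $V_\ast(s_1)<\rho H$. This includes every MDP with deterministic transitions and $V_\ast(s_1)<H$. We do not treat truncation that stays active forever.
\item Parts (1) and (2) also hold for data-dependent weights that stay in a compact subset of $(0,\infty)$ and converge to $\sigma$ whenever all counts diverge. For example, the squared weight may be a positive constant plus a plug-in estimate of the variance of $R+V_\ast(S')$.
\item The algorithms of \cite{SJ19,DMMZ21} use Bernstein bonuses that depend on the optimistic values themselves. Our results do not cover such bonuses, or estimates shared between layers.
\item Theorem \ref{thm:uniform} is uniform over the rewards but not over $P$, and its exponent $\theta$ is very small. For Gaussian bandits, the bounds of \cite{HKZ24} are far sharper.
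\end{enumerate}
\end{remark}

\subsubsection{Relation to gap-dependent bounds}

\begin{corollary}\label{cor:gaps}
\begin{enumerate}
\item Let $\cE_+\neq\emptyset$, and let $\Delta_{\min}$ be the smallest gap among the pairs of $\cE_+$ whose state is in $\cS_0$. Then
\begin{align*}
\fc\leq\sum_{e=(s,a)\in\cE_+,\ s\in\cS_0}\frac{2\sigma_e^2}{\Delta_e}+\sum_{e=(s,a),\ s\notin\cS_0}\frac{\sigma_e^2}{\Delta_e+\Delta_{\min}/(2H)}.
\end{align*}
\item Let $\sigma\equiv1$, and let $s_1$ have two actions. The first pays $\delta>0$ and enters a chain of single-action states. The second pays $0$ and enters a separate chain, whose state in layer $h$ has $k_h$ actions. All other rewards are $0$. With $k_1\equiv1$, we have $\fc=\big(\sum_{h\in[H]}\sqrt{k_h}\big)^2/\delta$.
\end{enumerate}
\end{corollary}

Part (1) has the form of the bounds in (R1). Part (2) shows that bounds of this form cannot be sharp. Take $(k_2,\ldots,k_H)$ equal to either $(H,\ldots,H)$ or $(1,\ldots,1,H^2-2H+2)$. The two MDPs have the same horizon, the same number of pairs and the same list of value gaps. In both, every suboptimal deterministic policy loses exactly $\delta$. Yet $\fc$ has order $H^3/\delta$ in the first and $H^2/\delta$ in the second.

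\section{Adaptive inference}\label{sec:inference}

\subsection{Inference for the value of a policy}

Fix a target policy $\pi$, which may be randomized. Let $\hat V^\pi$ and $\hat w^\pi$ be its value function and occupancy in the model estimated from all $T$ episodes. Let $\tau_e^2$ be the variance of $R+V^\pi(S')$ at $e$, and let $\hat\tau_e^2$ be the sample variance of $R+\hat V^\pi(S')$ over the visits to $e$. In the last layer the terms involving $S'$ are zero. The standard error for non-adaptive sampling is given by
\begin{align*}
\hat s^2\equiv\sum_{e\in\cE}\frac{(\hat w_e^\pi)^2\,\hat\tau_e^2}{n_{e;T}\vee1}.
\end{align*}

\begin{theorem}\label{thm:clt}
Fix $P,\sigma,\pi$ and $\tau_0>0$. Let $B=\infty$, and suppose that the rates, which may depend on $T$, satisfy Assumption \ref{ass:rate} and $\err(T)\to0$. Let $\mathcal M$ be the class of MDPs with kernel $P$ in which $\tau_e\geq\tau_0$ whenever $w_e^\pi>0$. Then
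\begin{align*}
\sup_{\mathcal M}\ \sup_{x\in\R}\Big|\Prob\big(\hat V^\pi(s_1)-V^\pi(s_1)\leq x\hat s\big)-\Phi(x)\Big|\to0,
\end{align*}
where $\Phi$ is the standard normal distribution function.
\end{theorem}

Hence $\hat V^\pi(s_1)\pm\Phi^{-1}(1-\alpha/2)\,\hat s$ has asymptotic coverage $1-\alpha$, uniformly over $\mathcal M$. The target may use pairs that the learner visits only $O(\log T)$ times.

\subsection{Inference for the optimal value}

Let $\hat V_\ast$ be the optimal value function of the estimated model, without bonuses.

\begin{corollary}\label{cor:optimal}
In the setting of Theorem \ref{thm:constant}, suppose that $\cW_0=\{w^{\pi}\}$ for a deterministic policy $\pi$, and that $\tau_e>0$ on $\cE_0$. Then
\begin{align*}
\sqrt T\big(\hat V_\ast(s_1)-V_\ast(s_1)\big)\stackrel{d}{\to}\mathcal N\Big(0,\sum_ew_e^\pi\tau_e^2\Big).
\end{align*}
\end{corollary}

The limiting variance is that of the return of one optimal episode. To first order, the estimate is as accurate as if the optimal policy had been known from the start.

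\section{Proof preliminaries}\label{sec:prelim}

\subsection{Comparison inequality}

Throughout this subsection, $r$ and a positive function $\gamma(\cdot)$ are fixed, and $d\equiv|\cE|$.

\begin{definition}
A Lipschitz path $x:[t_0,T]\to(0,\infty)^{\cE}$ is an \emph{$\eta$-trajectory} if, for almost every $t$, there is a vector $g$ with
\begin{align*}
\big|g_e-\sigma_e/\sqrt{x_e(t)}\big|\leq\eta\,\sigma_e/\sqrt{x_e(t)}\quad(e\in\cE)
\end{align*}
such that $x'(t)$ maximizes $w\mapsto\ip{r+\gamma(t)g}{w}$ over $\cW$.
\end{definition}

Since $x'(t)\in\cW$, every coordinate of a trajectory is non-decreasing.

\begin{proposition}\label{prop:compare}
Let $x,y$ be $\eta$-trajectories on $[t_0,T]$ whose coordinates at time $t_0$ are at most $m_0$. Fix $e_0\in\cE$ and put $m\equiv x_{e_0}(T)\vee y_{e_0}(T)$. Then
\begin{align*}
|x_{e_0}(T)-y_{e_0}(T)|\leq Cm\big(\eta+\sqrt{m_0/m}\big)^\theta,
\end{align*}
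where $C$ depends only on $(P,\sigma)$.
\end{proposition}

The proof uses two lemmas. For a vector $f$, we write $f_J$ for its restriction to $J\subset\cE$.

\begin{lemma}\label{lem:local}
There is $K=K(P)$ with the following property. For all $w,w'\in\cW$ and $J\subset\cE$, some $z\in\R^{\cE}$ satisfies
\begin{align*}
z_J=(w-w')_J,\qquad\|z\|_1\leq K\|(w-w')_J\|_1,\qquad w-z\in\cW,\qquad w'+z\in\cW.
\end{align*}
\end{lemma}

\begin{proof}
An elementary vector of a subspace is a nonzero element of minimal support. We use two facts from \cite{Roc69}. There are finitely many elementary vectors up to scaling. Also, every $f$ in the subspace is a sum of elementary vectors $f^i$ such that each $f_e^i$ is zero or has the sign of $f_e$.

Apply this to $f=w-w'\in\ker D^\top$. Let $K$ bound $\|q\|_1/\min_{e:q_e\neq0}|q_e|$ over the elementary vectors $q$ of $\ker D^\top$. Let $z$ be the sum of those $f^i$ that do not vanish on $J$. Then $z_J=f_J$, and
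\begin{align*}
\|z\|_1\leq K\sum_i\|f_J^i\|_1=K\|f_J\|_1.
\end{align*}
Each $z_e$ lies between $0$ and $f_e$, so $w-z$ and $w'+z$ are nonnegative. Since $D^\top z=0$, both lie in $\cW$.
\end{proof}

\begin{lemma}\label{lem:contract}
Let $x,y$ be $\eta$-trajectories with $\eta\leq1/4$. For $J\subset\cE$, put $L_J\equiv4\sum_{e\in J}\sigma_e(x_e^{1/4}-y_e^{1/4})^2$. Then, almost everywhere,
\begin{align*}
L_J'\leq10\eta\sum_{e\in J}\sigma_e\big(\sqrt{x_e}+\sqrt{y_e}\big)'+\frac{5K}{4}\max_{e\notin J}\frac{\sigma_e}{\sqrt{x_e\wedge y_e}}\cdot\sum_{e\in J}(x_e'+y_e').
\end{align*}
The last term is zero when $J=\cE$.
\end{lemma}

\begin{proof}
Let $g^x,g^y$ be the vectors attached to the two paths at a given time. Fix $e$, and write $u=x_e^{1/4}$ and $v=y_e^{1/4}$. The derivative of $4\sigma_e(u-v)^2$ equals $2\sigma_e(u-v)(x_e'/u^3-y_e'/v^3)$. We have the identity
\begin{align*}
\frac{2(u-v)}{u^3}-\Big(\frac1{v^2}-\frac1{u^2}\Big)=-\frac{(u-v)^2(u+2v)}{u^3v^2}.
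\end{align*}
It gives
\begin{align*}
\frac{2\sigma_e(u-v)}{u^3}-(g_e^y-g_e^x)\leq\sigma_e\bigg[\frac\eta{u^2}+\frac1{v^2}\Big(\eta-\frac{(u-v)^2(u+2v)}{u^3}\Big)\bigg]\leq\frac{5\eta\sigma_e}{u^2}.
\end{align*}
For the last step, use $v^{-2}\leq4u^{-2}$ if $v\geq u/2$. If $v<u/2$, use $(u-v)^2(u+2v)/u^3\geq1/4\geq\eta$.

The same bound holds with $x$ and $y$ exchanged. Multiply the two bounds by $x_e'\geq0$ and $y_e'\geq0$ respectively, and sum over $J$. This gives
\begin{align}\label{eq:contract}
L_J'\leq\sum_{e\in J}(g_e^y-g_e^x)(x_e'-y_e')+10\eta\sum_{e\in J}\sigma_e\big(\sqrt{x_e}+\sqrt{y_e}\big)'.
\end{align}

Now take $z$ from Lemma \ref{lem:local} with $w=x'$ and $w'=y'$. The optimality of $x'$ and of $y'$ gives
\begin{align*}
\ip{r+\gamma g^x}{z}\geq0\geq\ip{r+\gamma g^y}{z},
\end{align*}
so $\ip{g^y-g^x}{z}\leq0$. The first sum in \eqref{eq:contract} is therefore at most $\|z\|_1\max_{e\notin J}|g_e^y-g_e^x|$. The claim follows, because $g_e^x$ and $g_e^y$ lie between $0$ and $\frac54\sigma_e/\sqrt{x_e\wedge y_e}$.
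\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compare}]
Define $\lambda$ by $\eta+\sqrt{m_0/m}=\lambda^{-2^d}$. We must show that $|x_{e_0}(T)-y_{e_0}(T)|\leq Cm\lambda^{-1/2}$. This is trivial for bounded $\lambda$, so we assume that $\lambda$ exceeds a large constant. In particular, $\eta\leq1/4$. Put
\begin{align*}
M_j\equiv m\,\lambda^{2^{d-j+2}-2},\qquad j\in[d].
\end{align*}
Then $M_1>\cdots>M_d>m$, and each of $\sqrt{m_0}$, $\eta\sqrt{M_j}$ and $M_j/\sqrt{M_{j-1}}$ is at most $\sqrt m/\lambda$.

\smallskip
\noindent(\textbf{Step 1}). We divide time into phases. Let $J_1\equiv\cE$ and $T_0\equiv t_0$. Let $T_j$ be the first time in $[T_{j-1},T]$ at which $x_e\vee y_e\geq M_j$ for some $e\in J_j$, with $T_j\equiv T$ if there is no such time. If $T_j=T$, stop. Otherwise remove one such pair $e_j$ from $J_j$ to obtain $J_{j+1}$. The pair $e_0$ is never removed, so there are at most $d$ phases.

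\smallskip
\noindent(\textbf{Step 2}). We show by induction on $j$ that
\begin{align}\label{eq:phases}
L_{J_j}(T_j)\leq C_1(j+1)\sqrt m/\lambda,\qquad C_1\equiv(20+10K)\,d\max_e\sigma_e,
\end{align}
and that $x_{e_j}\wedge y_{e_j}\geq M_j/16$ from time $T_j$ on, if $e_j$ is defined.

Initially, $L_{\cE}(t_0)\leq C_1\sqrt{m_0}\leq C_1\sqrt m/\lambda$. Removing a pair cannot increase $L$. If phase $j$ has positive length, the coordinates in $J_j$ are at most $M_j$ throughout it. By induction, the other coordinates are at least $M_{j-1}/16$. Lemma \ref{lem:contract} then bounds the increase of $L_{J_j}$ during the phase by
\begin{align*}
d\max_e\sigma_e\cdot\Big(20\eta\sqrt{M_j}+10K\frac{M_j}{\sqrt{M_{j-1}}}\Big)\leq C_1\sqrt m/\lambda,
\end{align*}
where the second term is absent for $j=1$. This proves \eqref{eq:phases}.

For large $\lambda$, \eqref{eq:phases} gives $|x_{e_j}^{1/4}-y_{e_j}^{1/4}|\leq m^{1/4}/2\leq M_j^{1/4}/2$ at time $T_j$. One of these two coordinates is at least $M_j$, so both are at least $M_j/16$. They remain so by monotonicity, which completes the induction.

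\smallskip
\noindent(\textbf{Step 3}). In the last phase, \eqref{eq:phases} gives $|x_{e_0}^{1/4}(T)-y_{e_0}^{1/4}(T)|\leq Cm^{1/4}\lambda^{-1/2}$. Multiplying by $4m^{3/4}$ finishes the proof.
\end{proof}

\subsection{Some probabilistic results}

Give each pair $e$ its own i.i.d.\ sequence $(R_{e,i},S'_{e,i})_{i\geq1}$, whose $i$th element is used at the $i$th visit. Let $\hat r_e^{(k)}$ and $\hat P_e^{(k)}$ be the estimates from the first $k$ elements. Put $W_{e;t}\equiv\sum_{j\leq t}w_e^{\pi_j}$. By \eqref{eq:duality},
\begin{align}\label{eq:regret_W}
\Reg(T)=\sum_e\Delta_e^vW_{e;T}\quad\text{whenever }v(s_1)=V_\ast(s_1).
\end{align}
Let $\cG(\kappa)$ be the event that, for all $e$, $k\geq1$ and $t\geq0$,
\begin{align*}
|\hat r_e^{(k)}-r_e|+\|\hat P_e^{(k)}-P_e\|_1&\leq\kappa\,\ell(k)/\sqrt k,\\
|n_{e;t}-W_{e;t}|&\leq\kappa\,\ell(W_{e;t})\sqrt{W_{e;t}\vee1}.
\end{align*}

\begin{lemma}\label{lem:good}
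For $\kappa\geq1$, we have $\Prob(\cG(\kappa)^c)\leq Ce^{-\kappa/C}$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:crossing} to the centered sums of the rewards and of the next-state indicators, with $A_k=k$ and with $\kappa/(|\cS|+1)$ in place of $\kappa$. Apply it also to the martingale $n_{e;t}-W_{e;t}$, with $A_t=W_{e;t}$. A union bound concludes.
\end{proof}

\subsection{The algorithm as a trajectory}

Assumption \ref{ass:rate} is in force. The proofs of Lemmas \ref{lem:root}--\ref{lem:traj} apply equally to the noiseless run of Definition \ref{def:noiseless}. For that run, $\hat r=r$, $\hat P=P$ and $n=W=n^\ast$, so all the errors in $\cG(\kappa)$ are zero.

Let $\hat w^\pi$ be the occupancy of $\pi$ under $\hat P$, with mass lost at unvisited pairs. Its flow equations and the Bellman equation for $V^\pi$ give
\begin{align}\label{eq:simulation}
\ip{\hat r}{\hat w^\pi}-V^\pi(s_1)=\sum_e\hat w_e^\pi\big(\hat r_e-r_e+(\hat P_e-P_e)V^\pi\big).
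\end{align}
The summand is nonpositive at an unvisited pair. Iterating \eqref{eq:alg} gives $U_t(s_1)\leq\ip{\hat r+b_t}{\hat w^{\pi_t}}$.

Let $w_{\min}$ be the smallest positive occupancy of any pair under any deterministic policy. The support of $\hat P_e$ lies in that of $P_e$, so $\hat w^{\pi_t}\leq w^{\pi_t}/w_{\min}$. Therefore
\begin{align}\label{eq:upper}
U_t(s_1)-V^{\pi_t}(s_1)\leq C\sum_ew_e^{\pi_t}\big(b_t(e)+\delta_t(e)\big).
\end{align}
Here $\delta_t(e)\equiv|\hat r_e-r_e|+\|\hat P_e-P_e\|_1$ for visited pairs, and $\delta_t(e)\equiv0$ for the others.

\begin{lemma}\label{lem:root}
The following hold for every $B$ and $\kappa\geq1$.
\begin{enumerate}
\item Suppose that $\kappa\epsilon_j\leq1$ for all $j\in(t/2,t]$. On $\cG(\kappa)$, some episode $j\in(t/2,t]$ satisfies $U_j(s_1)\leq V_\ast(s_1)+C\gamma_t/\sqrt t$.
\item Let $\alpha\in(0,1]$. Suppose that in episode $j$ we have $\hat P_e\geq\alpha P_e$ for all pairs in layers before $h$. Then $U_j(s_1)\geq\alpha^H\rho\,Q_j(e)$ for all $e$ in layer $h$.
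\end{enumerate}
\end{lemma}

\begin{proof}
(1). Put $q\equiv4\kappa^2\ell(t)^2$, so that $4\leq q\leq4\sqrt t$. For $j\leq t$, the inequality $W_{e;j-1}\geq q$ implies $n_{e;j-1}\geq W_{e;j-1}/2\geq W_{e;j}/4$. Splitting the sum according to whether this inequality holds gives
\begin{align*}
\sum_{j\leq t}\frac{w_e^{\pi_j}}{\sqrt{n_{e;j-1}\vee1}}\leq q+1+2\sum_{j\leq t:\,W_{e;j}>0}\frac{W_{e;j}-W_{e;j-1}}{\sqrt{W_{e;j}}}\leq9\sqrt t.
\end{align*}
For $j\in(t/2,t]$ we have $\kappa\ell(j)\leq\gamma_j$, and hence $\delta_j(e)\leq Cb_j(e)$. Now average \eqref{eq:upper} over these $j$.

(2). Let $s$ be the state of $e$, and take a deterministic policy that reaches $s$ with probability at least $\rho$. Let $\hat p(s')$ be its probability of reaching $s$ from $s'$ under $\hat P$. All terms in \eqref{eq:alg} are nonnegative, and $U_j(s)\leq B$. Backward induction therefore gives $U_j(s')\geq\hat p(s')U_j(s)$. Finally, $\hat p(s_1)\geq\alpha^H\rho$ and $U_j(s)\geq Q_j(e)$.
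\end{proof}

\begin{lemma}\label{lem:cover}
Let $B=\infty$ and $\kappa\geq1$. There are constants $C_0,C_1$ such that, if $\kappa\epsilon_t\leq1/C_0$ for all $t\in[t_1:T]$, then on $\cG(\kappa)$,
\begin{align*}
n_{e;t-1}\geq\psi_t/C_1\quad\text{for all }e\in\cE\text{ and }t\in[2^Ht_1:T].
\end{align*}
\end{lemma}

\begin{proof}
We prove the bound for layer $h$ and $t\in[2^ht_1:T]$, by induction on $h$. Take $j\in(t/2,t]$ from Lemma \ref{lem:root}(1). Note that $\ell(j)/\sqrt{\psi_j}\leq\epsilon_j$. By the induction hypothesis, the pairs in earlier layers satisfy $\delta_j(e)\leq\sqrt{C_1}/C_0$. For large $C_0$, this gives $\hat P_e\geq P_e/2$ in those layers.

For $e$ in layer $h$, Lemma \ref{lem:root}(2) now yields
\begin{align*}
\frac{\sigma_e\gamma_t}{2\sqrt{n_{e;t-1}\vee1}}\leq b_j(e)\leq Q_j(e)\leq\frac{2^H}{\rho}\Big(H+\frac{C\gamma_t}{\sqrt t}\Big).
\end{align*}
Thus $n_{e;t-1}\vee1\geq\psi_t/C_1$, with $C_1$ independent of $C_0$. Since $\psi_t\geq C_0^2$, we may drop the maximum with $1$ once $C_0^2>C_1$.
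\end{proof}

From now on, $\gamma(t)\equiv\gamma_{\lceil t\rceil}$.

\begin{lemma}\label{lem:traj}
Let $\kappa\geq1$, and work on $\cG(\kappa)$. Suppose that in every episode $t\in[t_0:T]$, no value in \eqref{eq:alg} is truncated, $\min_en_{e;t-1}\geq\psi_t/C_1$, and $\kappa\epsilon_t\leq\eta$. There is $C=C(P,\sigma,C_1)$ such that, if $\eta\leq1/C$, then
\begin{enumerate}
\item the linear interpolation $x$ of $t\mapsto(W_{e;t})_{e\in\cE}$ is a $C\eta$-trajectory on $[t_0,T]$;
\item $\max_e|n_{e;T}/W_{e;T}-1|\leq C\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $t\in[t_0:T]$ and write $n=n_{e;t-1}$. We have $\kappa\ell(t)/\sqrt n\leq C\eta$. The second inequality in $\cG(\kappa)$ then shows that $n$, $W_{e;t-1}$, $n_{e;t}$ and $W_{e;t}$ agree up to factors $1+O(\eta)$. This proves (2).

Put $\tilde r_e\equiv\hat r_e+b_t(e)+(\hat P_e-P_e)U_t$. Then $Q_t(e)=\tilde r_e+P_eU_t$. Hence $\pi_t$ is optimal for the rewards $\tilde r$ under the \emph{true} kernel. Equivalently, on $(t-1,t)$ the derivative $x'=w^{\pi_t}$ maximizes $\ip{\tilde r}{\cdot}$ over $\cW$.

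The lower bound on the counts gives $\|U_t\|_\infty\leq C(1+\gamma_t/\sqrt{\psi_t})$. Therefore
\begin{align*}
|\tilde r_e-r_e-b_t(e)|\leq\frac{\kappa\ell(t)}{\sqrt n}\big(1+\|U_t\|_\infty\big)\leq C\kappa\epsilon_t\,b_t(e).
\end{align*}
So $g\equiv(\tilde r-r)/\gamma_t$ satisfies $g_e=(1+O(\eta))\,\sigma_e/\sqrt{x_e}$ on $(t-1,t)$, which proves (1).
\end{proof}

\begin{lemma}\label{lem:trunc}
In the setting of Theorem \ref{thm:constant}, let $B<\infty$ and $\kappa\geq1$. On $\cG(\kappa)$, for all large $t$, no value is truncated in episode $t$ and $n_{e;t-1}\geq\sigma_e^2\gamma_t^2/B^2$ for every $e$.
\end{lemma}

\begin{proof}
Fix $B'$ with $V_\ast(s_1)/\rho<B'<B$. Lemma \ref{lem:root}(1) gives episodes $j=j(t)\in(t/2,t]$ with $U_j(s_1)\leq V_\ast(s_1)+o(1)$.

Suppose that the counts in the layers before $h$ diverge. Then $\hat P_e\to P_e$ in those layers. Lemma \ref{lem:root}(2) gives $Q_j(e)\leq B'$ for $e$ in layer $h$ and all large $t$. Such a value is not truncated, so $b_j(e)\leq B'$, and the count of $e$ diverges as well. By induction, all counts diverge and $\max_eQ_j(e)\leq B'$ for large $t$.

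Between episodes $j$ and $t$, the estimates change by $o(1)$. Also $b_t(e)\leq(\gamma_t/\gamma_j)b_j(e)\leq b_j(e)+o(1)$. Backward induction gives
\begin{align*}
\hat r_e+b_t(e)+\hat P_eU_t\leq Q_j(e)+o(1)<B
\end{align*}
in episode $t$. Both claims follow.
\end{proof}

\section{Proofs for Section \ref{sec:regret}}\label{sec:proof_regret}

\subsection{Proof of Theorem \ref{thm:uniform}}

Let $t_1$ attain the minimum in $\err(T)$, and put $t_0\equiv2^Ht_1$. For small $\err(T)$ we have $t_0<T$. Work on $\cG(\kappa)$, whose probability is bounded in Lemma \ref{lem:good}.

By Lemma \ref{lem:cover}, $\min_en^\ast_{e;T}\geq\psi_T/C$. By Lemmas \ref{lem:cover} and \ref{lem:traj}, the interpolations of $W$ and of $n^\ast$ are both $C\kappa\,\err(T)$-trajectories on $[t_0,T]$. Their coordinates at time $t_0$ are at most $t_0$. Proposition \ref{prop:compare} therefore gives
\begin{align*}
|W_{e;T}-n^\ast_{e;T}|\leq C\,(W_{e;T}\vee n^\ast_{e;T})\big(\kappa\,\err(T)\big)^\theta.
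\end{align*}
For small $\kappa\,\err(T)$, we may replace the maximum by $2n^\ast_{e;T}$. The bound for the counts follows from Lemma \ref{lem:traj}(2). The bound for the regret follows from \eqref{eq:regret_W} with $v=V_\ast$, since all gaps are nonnegative. \qed

\subsection{Proof of Proposition \ref{prop:static}}

By \eqref{eq:duality}, $w\in\cW$ is optimal if and only if $\ip{\Delta}{w}=0$. This has three consequences.
\begin{itemize}
\item $\cW_0$ consists of the $w\in\cW$ that vanish on $\cE_+$.
\item Every successor of a pair in $\cE_0$ lies in $\cS_0$.
\item A pair with zero gap at a state of $\cS_0$ belongs to $\cE_0$. Indeed, follow an optimal policy to that state, play the pair, and continue greedily for $V_\ast$.
\end{itemize}

(1). Let $v\in\cV$. By \eqref{eq:duality}, $\Delta^v=0$ on $\cE_0$ and $0\leq\Delta^v\leq H/\rho$. Backward induction gives $v=V_\ast$ on $\cS_0$. Since $D$ is injective, $\cV$ is compact. If $\cE_+=\emptyset$, then $\cV=\{V_\ast\}$ and there is nothing to prove.

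Otherwise $\Delta_{\min}>0$. Put $\zeta\equiv\Delta_{\min}/(2H)$, and define
\begin{align}\label{eq:testv}
v(s)\equiv V_\ast(s)+\zeta\,(H-h+1)\,\mathbf 1_{s\notin\cS_0},\qquad s\in\cS_h.
\end{align}
Then $\Delta^v=0$ on $\cE_0$. At the other pairs with state in $\cS_0$, we have $\Delta_e^v\geq\Delta_e/2>0$. At pairs with state outside $\cS_0$, we have $\Delta_e^v\geq\Delta_e+\zeta$. So $\fc<\infty$. The objective is lower semicontinuous on $\cV$ and strictly convex where it is finite. Hence the minimizer exists and is unique, and $\Delta^\circ>0$ on $\cE_+$.

(2). Averaging the optimal policies gives a point of $\cW_0$ that is positive on $\cE_0$. The square root is strictly concave and has infinite slope at zero. So $w^\circ$ is unique and positive on $\cE_0$. By the Lagrange conditions, there is $u:\cS\to\R$ with
\begin{align}\label{eq:lagrange}
\sigma_e/\sqrt{w_e^\circ}=(Du)_e,\qquad e\in\cE_0.
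\end{align}

(3). We first construct $z\in\R^{\cE}$ with
\begin{align}\label{eq:z}
D^\top z=0,\qquad z_e=\sigma_e^2/(\Delta_e^\circ)^2\quad(e\in\cE_+).
\end{align}
Small changes of $v^\circ$ outside $\cS_0$ keep it in $\cV$. The first-order conditions for these changes say that the prescribed values on $\cE_+$ satisfy $(D^\top z)(s)=0$ for $s\notin\cS_0$. These equations do not involve the values of $z$ on $\cE_0$. Choose one pair of $\cE_0$ at each state of $\cS_0$, and set $z=0$ on the rest of $\cE_0$. The remaining equations then determine $z$ on the chosen pairs, layer by layer.

For $w\in\cW$, the Cauchy--Schwarz inequality and \eqref{eq:duality} give
\begin{align*}
\Big(\sum_{e\in\cE_+}\sigma_e\sqrt{w_e}\Big)^2\leq\fc\,\ip{\Delta^\circ}{w}=\fc\,\big(V_\ast(s_1)-\ip{r}{w}\big).
\end{align*}
Equality holds at $w=w^\circ+\zeta'z$, which lies in $\cW\setminus\cW_0$ for small $\zeta'>0$. \qed

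\subsection{Almost sure limits: Proof of Theorem \ref{thm:constant}(1)--(2)}

Here and in the next subsection, constants may depend on the MDP, $c$ and $B$.

\smallskip
\noindent(\textbf{Step 1}). We exhibit an explicit trajectory. With $z$ from \eqref{eq:z}, put
\begin{align*}
y(t)\equiv t\,w^\circ+c^2\log(1+t)\,z.
\end{align*}
For large $t$, we have $y(t)>0$ and $y'(t)=w^\circ+c^2z/(1+t)\in\cW$. With $u$ from \eqref{eq:lagrange}, put
\begin{align*}
g(t)\equiv\Delta^\circ/\gamma(t)+Du/\sqrt t.
\end{align*}
Then $r+\gamma(t)g(t)=D\big(v^\circ+\gamma(t)u/\sqrt t\big)$. This linear form is constant on $\cW$, so $y'(t)$ maximizes it.

On $\cE_0$, we have $g_e=\sigma_e/\sqrt{tw_e^\circ}$ and $y_e=tw_e^\circ+O(\log t)$. On $\cE_+$, we have
\begin{align*}
g_e=\frac{\Delta_e^\circ}{\gamma(t)}+O(t^{-1/2}),\qquad\frac{\sigma_e}{\sqrt{y_e}}=\frac{\Delta_e^\circ}{c\sqrt{\log(1+t)}}.
\end{align*}
In both cases $g_e\sqrt{y_e}/\sigma_e\to1$. So for each $\eta>0$, the path $y$ is an $\eta$-trajectory from some time on.

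\smallskip
\noindent(\textbf{Step 2}). By Lemma \ref{lem:good}, almost every outcome lies in some $\cG(\kappa)$. Fix such an outcome and $\eta>0$. Since $\epsilon_t\to0$, Lemmas \ref{lem:cover}--\ref{lem:trunc} show that $n_{e;T}/W_{e;T}\to1$. They also show that the interpolation of $W$ is an $\eta$-trajectory from some time on.

Apply Proposition \ref{prop:compare} to $W$ and $y$, with $t_0$ large and fixed. Since $y_e(T)\to\infty$,
\begin{align*}
\limsup_{T\to\infty}\frac{|W_{e;T}-y_e(T)|}{W_{e;T}\vee y_e(T)}\leq C\eta^\theta.
\end{align*}
As $\eta$ is arbitrary, $W_{e;T}/y_e(T)\to1$. This proves (1).

\smallskip
\noindent(\textbf{Step 3}). Equation \eqref{eq:regret_W} with $v=v^\circ$ gives
\begin{align*}
\frac{\Reg(T)}{\log T}=\sum_{e\in\cE_+}\Delta_e^\circ\,\frac{W_{e;T}}{\log T}\to c^2\fc.
\end{align*}
By (1), $b_t(e)\to\Delta_e^\circ$ for every $e$. The estimates converge, and eventually nothing is truncated. Backward induction therefore gives $Q_t(e)\to r_e+\Delta_e^\circ+P_ev^\circ=v^\circ(s)$ for $e=(s,a)$. This proves (2).

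To justify Remark \ref{rmk:scope}(2), note that Lemmas \ref{lem:root} and \ref{lem:cover}, and the divergence of the counts in Lemma \ref{lem:trunc}, use only bounds on the weights. So the weights converge to $\sigma$. Their relative error is then absorbed in the $o(1)$ terms of Lemma \ref{lem:trunc} and in $\eta$ in Lemma \ref{lem:traj}. \qed

\subsection{Limit in expectation: Proof of Theorem \ref{thm:constant}(3)}

It suffices to show that $\{\Reg(T)/\log T\}_{T\geq2}$ is uniformly integrable. Let $F_t$ be the event that $\gamma_t\geq1$ and that, for all $e$ and $k\in[t]$,
\begin{align*}
\hat r_e^{(k)}-r_e+(\hat P_e^{(k)}-P_e)V_\ast&\geq-\sigma_e\gamma_t/\sqrt k,\\
|\hat r_e^{(k)}-r_e|+\|\hat P_e^{(k)}-P_e\|_1&\leq(|\cS|+1)\gamma_t/\sqrt k.
\end{align*}
In layer $h$, the variable $R+V_\ast(S')$ lies in $[0,H-h+1]$. Hoeffding's inequality and a union bound give $\Prob(F_t^c)\leq Ct^{1-2c^2}$. Since $c>1$, the variable $Z\equiv\sum_t\mathbf 1_{F_t^c}$ is integrable.

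On $F_t$, backward induction gives $Q_t(e)\geq r_e+P_eV_\ast$ for all $e$. For unvisited pairs this uses $B\wedge\sigma_e\gamma_t\geq H-h+1$. Thus $U_t(s_1)\geq V_\ast(s_1)$, and \eqref{eq:upper} gives
\begin{align*}
V_\ast(s_1)-V^{\pi_t}(s_1)\leq C\gamma_t\sum_ew_e^{\pi_t}(n_{e;t-1}\vee1)^{-1/2}.
\end{align*}
There are finitely many deterministic policies, so the left side is either zero or bounded away from zero. In the second case, for $t\leq T$, some $e$ has $w_e^{\pi_t}\geq w_{\min}$ and $n_{e;t-1}\leq q\equiv C\gamma_T^2$. Consequently
\begin{align*}
\Reg(T)\leq HZ+\frac{H}{w_{\min}}\sum_eY_e,\qquad Y_e\equiv\sum_{t\leq T}w_e^{\pi_t}\mathbf 1_{n_{e;t-1}\leq q}.
\end{align*}

The variable $Y_e$ is the compensator of a visit count $X_e\leq q+1$. Hence $\E(X_e-Y_e)^2\leq\E Y_e\leq q+1$, and so $\E Y_e^2\leq4(q+1)^2$. Thus $Y_e/\log T$ is bounded in $L^2$, and uniform integrability follows. \qed

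\subsection{Proof of Corollary \ref{cor:gaps}}

Part (1) follows from the choice \eqref{eq:testv}. For (2), consider an occupancy that puts mass $\mu>0$ on the second action at $s_1$. It loses $\mu\delta$. Its sum of square roots over $\cE_+$ is at most $\sqrt\mu\sum_h\sqrt{k_h}$, with equality when the actions along the chain are uniform. Now apply \eqref{eq:dual}. \qed

\section{Proofs for Section \ref{sec:inference}}\label{sec:proof_inference}

\subsection{Proof of Theorem \ref{thm:clt}}

It suffices to prove convergence to $\mathcal N(0,1)$ along an arbitrary sequence of MDPs in $\mathcal M$. We drop the subscript $T$. All sums over $e$ are restricted to $w_e^\pi>0$, since $\hat w^\pi$ vanishes elsewhere.

By Theorem \ref{thm:uniform}, $n_e^\ast\to\infty$ and $n_e/n_e^\ast\to1$ in probability. Hoeffding's inequality, summed over the sample sizes $k\geq n_e^\ast/2$, shows that the first two empirical moments at each pair are consistent. Since $P$ is fixed and $\tau_e\geq\tau_0$, we obtain $\hat w_e^\pi/w_e^\pi\to1$ and $\hat\tau_e/\tau_e\to1$ in probability. Therefore $\hat s/s_\ast\to1$ in probability, where $s_\ast^2\equiv\sum_e(w_e^\pi\tau_e)^2/n_e^\ast$.

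Put $\xi_{e,i}\equiv R_{e,i}+V^\pi(S'_{e,i})-r_e-P_eV^\pi$ and $a_e\equiv w_e^\pi\tau_e/(s_\ast\sqrt{n_e^\ast})$. Then $\sum_ea_e^2=1$. When all pairs have been visited, \eqref{eq:simulation} gives
\begin{align*}
\frac{\hat V^\pi(s_1)-V^\pi(s_1)}{s_\ast}=\sum_ea_e\cdot\frac{\hat w_e^\pi\,n_e^\ast}{w_e^\pi\,n_e}\cdot\frac{1}{\tau_e\sqrt{n_e^\ast}}\sum_{i\leq n_e}\xi_{e,i}.
\end{align*}

We now use Anscombe's argument. For $\zeta\in(0,1)$, Kolmogorov's maximal inequality bounds the fluctuation of the partial sums over $|k-n_e^\ast|\leq\zeta n_e^\ast$ by $O_{\Prob}(\sqrt{\zeta n_e^\ast})$. So replacing the upper limit $n_e$ by $\lfloor n_e^\ast\rfloor$ changes the normalized sum by $o_{\Prob}(1)$.

After this replacement, the normalized sums are independent across $e$. Their summands are i.i.d., centered, bounded by $H$, and have variance at least $\tau_0^2$. By the Berry--Esseen theorem, the sums converge jointly to independent standard normal variables. Slutsky's lemma concludes. \qed

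\subsection{Proof of Corollary \ref{cor:optimal}}

By Theorem \ref{thm:constant}, the estimated model converges almost surely. Every deterministic policy whose occupancy differs from $w^\pi$ is strictly suboptimal. The other deterministic policies agree with $\pi$ on the states it reaches, and so have the same estimated value. Hence $\hat V_\ast(s_1)=\hat V^\pi(s_1)$ for all large $T$. The preceding proof now applies with $n_e^\ast$ replaced by $Tw_e^\pi$ on $\cE_0$, and it gives $Ts_\ast^2=\sum_ew_e^\pi\tau_e^2$. \qed

\appendix

\section{A boundary crossing estimate for martingales}

\begin{lemma}\label{lem:crossing}
Let $(M_t)$ be a martingale with $M_0=0$ and increments bounded by $1$ in absolute value. Suppose that its predictable quadratic variation at time $t$ is at most $A_t$. There is a universal constant $C$ such that, for all $\kappa>0$,
\begin{align*}
\Prob\big(\exists t:\ |M_t|>\kappa\,\ell(A_t)\sqrt{A_t\vee1}\big)\leq Ce^{-\kappa/C}.
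\end{align*}
\end{lemma}

\begin{proof}
We may assume that $\kappa$ is large. Freedman's inequality \cite{Fre75} states that
\begin{align*}
\Prob\big(\exists t:\ |M_t|\geq x,\ A_t\leq v\big)\leq2\exp\Big(-\frac{x^2}{2(v+x/3)}\Big).
\end{align*}
For $j\geq0$, consider the times with $A_t\vee1\in[2^j,2^{j+1})$. At these times the boundary is at least $x_j\equiv\kappa\,2^{j/2}\ell(2^j-1)$. With $x=x_j$ and $v=2^{j+1}$, the exponent is at least
\begin{align*}
\min\{2^{-j-3}x_j^2,\ 3x_j/4\}\geq c_0\kappa\log(j+2)
\end{align*}
for a universal $c_0>0$. Summing $2(j+2)^{-c_0\kappa}$ over $j\geq0$ gives the claim.
\end{proof}

\end{document}
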